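\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of symplectic reduction along a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20 (primary); 53D17 (secondary)}
\keywords{symplectic reduction, symplectic groupoid, pre-Poisson submanifold}

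\begin{document}

\begin{abstract}
We give an elementary proof of the Crooks--Mayrand theorem on symplectic
reduction along a pre-Poisson submanifold. It uses one identity between tangent
vectors, one linear system of constant rank, and the action of a symplectic
groupoid on itself. Poisson transversals, Marsden--Ratiu reduction, and Dirac
structures are not needed. The same argument covers the smooth, complex
analytic, and complex algebraic versions of the theorem. In the algebraic
version it gives slightly more: the extensions that compute the reduced bracket
can be chosen to be regular functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Informal context}
Classical symplectic reduction \cite{MaW} divides a fibre of a moment map by the
stabilizer of the chosen level. Mikami and Weinstein \cite{MiW} extended this to
a Hamiltonian space $\mu:M\to X$ of a symplectic groupoid $\G\tto X$. Crooks and
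Mayrand \cite{CM} then allowed the level to be a pre-Poisson submanifold
$S\subseteq X$, whose stabilizer is a groupoid $\H\tto S$. Their main theorem
says that $\mu^{-1}(S)/\H$ is symplectic, that $S/\H$ is Poisson, and that $\mu$
induces a Poisson map between the two. It has a smooth, a complex analytic, and
an algebraic version, and $\mu^{-1}(S)$ may be singular in the last two. We
reprove all three. The applications and the shifted symplectic interpretation in
\cite{CM} are not treated here.

The harder assertions concern Poisson brackets. One must extend $\H$-invariant
functions to the ambient manifold in a suitable way. One must also show that the
bracket of two invariant functions is invariant, and this is not an
infinitesimal question, because $\H$ may have disconnected source fibres. We
obtain the extensions from a linear system whose matrix lives on $S$, so that
singularities of $\mu^{-1}(S)$ play no role. Invariance on $\mu^{-1}(S)$ is a
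one-line computation. Invariance on $S$ is the special case $M=\G$.

\subsubsection*{Relation to other proofs}
In \cite{CM}, the Poisson structure on $S/\H$ is built from Marsden--Ratiu
reduction \cite{MR}, the coisotropic embedding of $S$ in a Poisson transversal
and the restriction of $\G$ to that transversal \cite{CZ}, and Cattaneo's results
on Lagrangian subgroupoids \cite{Cat}. The analytic version requires a singular
form of Marsden--Ratiu reduction. The algebraic version is deduced from the
analytic one by means of tubular neighbourhoods in Stein manifolds and a separate
proof of algebraicity. We use none of these steps. We also do not need the
symplectic orthogonality of source and target fibres, and the fact that $\mu$ is
Poisson is proved along the way.

B\u{a}libanu and Mayrand \cite{BM} recover reduction along a submanifold from a
reduction theorem for strong Dirac maps. Mayrand \cite[Theorems 1.1 and
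1.4]{May} recovers it from the intersection and Morita transfer of $1$-shifted
coisotropics. These theorems are more general than the smooth version below, and
rest on correspondingly more theory. The scheme-theoretic treatment in
\cite{CM2} allows non-reduced spaces, but is confined to affine data and
coisotropic $S$.

\subsubsection*{Sources of the ingredients}
Several of our steps are known. Lemma \ref{lem:moment} is the standard moment map
identity \cite{MiW,BC}, followed by the kernel computation on which all proofs of
symplectic reduction are based. Lemma \ref{lem:arrow} and the first half of
Proposition \ref{prop:invariant} are a pointwise form of the argument with local
sections in \cite[Theorem 3.8]{CM}. Correcting a function by a combination of
constraints goes back to Dirac \cite{Dir} and Bergmann--Komar \cite{BK}; see
\cite{Cha} for non-invertible constraint matrices. For smooth pre-Poisson
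submanifolds, Lemmas \ref{lem:bracket} and \ref{lem:extend} are in
Calvo--Falceto \cite[\S3, Theorem 3]{CF}, and a related criterion for quotients by
groups is \cite[Proposition 2.16]{Bal}. What we add is the deduction of the
statement about $S$ from the case $M=\G$, and the observation that Dirac's
correction, pulled back along $\mu$, settles the singular and algebraic cases at
once. All of these steps are proved below.

\subsection{Statement of main results}
The following data are fixed throughout; definitions are recalled in
\S\ref{sub:prelim}.
\begin{itemize}
\item $\G\tto X$ is a symplectic groupoid, and $\sigma:T^*X\to TX$ is the
induced Poisson structure.
\item $(M,\omega)$ is a symplectic manifold with a Hamiltonian $\G$-action and
moment map $\mu:M\to X$.
\item $S\subseteq X$ is pre-Poisson, and $\H\tto S$ is a stabilizer subgroupoid
of $S$.
\item $N\coloneqq\mu^{-1}(S)$, and $i:N\to M$ is the inclusion.
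\end{itemize}
We call a locally defined function $F$ on $M$ \dfn{admissible} if
$dF(TN^\omega)=0$. A locally defined function $F$ on $X$ is \dfn{admissible} if
$dF(\sigma(TS^\circ))=0$. The theorems are lettered as in \cite{CM}, and numbered
references to that paper follow its arXiv version of July 2021.

\subsubsection{The smooth category}
We say that an orbit space \emph{is a manifold} if it has a manifold structure
making the quotient map a submersion.

\begin{theorem}[Crooks--Mayrand; smooth category]\label{thm:A}\leavevmode
\begin{itemize}
\item[\textup{(i)}] If $S$ meets $\mu$ cleanly and $Q=N/\H$ is a manifold, with
quotient map $\pi$, then exactly one symplectic form $\bar\omega$ on $Q$ satisfies
$\pi^*\bar\omega=i^*\omega$.
\item[\textup{(ii)}] When the $\H$-action on $N$ is free, $\mu$ is transverse to
$S$. When it is free and proper, both hypotheses of \textup{(i)} hold.
\item[\textup{(iii)}] If $R=S/\H$ is a manifold, with quotient map $\rho$, then
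exactly one Poisson structure on $R$ satisfies
\begin{equation}\label{eq:R}
\rho^*\{f,g\}_R=\{F,G\}\big\vert_S
\end{equation}
for all local functions $f,g$ on $R$ and all local admissible extensions $F,G$ of
$\rho^*f,\rho^*g$. If the hypotheses of \textup{(i)} also hold, then the map
$\bar\mu:Q\to R$ induced by $\mu$ is Poisson.
\end{itemize}
\end{theorem}

\subsubsection{The complex analytic and algebraic categories}
For holomorphic or algebraic data, $N$ denotes the fibre product $S\times_XM$ and
$TN$ consists of its Zariski tangent spaces. A \dfn{quotient} of $N$ is an
$\H$-invariant morphism $\pi:N\to Q$ to a complex analytic space, or to a variety,
such that $\pi^*:\O_Q\to(\pi_*\O_N)^\H$ is an isomorphism. Quotients of $S$ are
defined in the same way.

\begin{theorem}[Crooks--Mayrand; complex analytic category]\label{thm:B}
Let the data be holomorphic. In \textup{(i)--(iii)} and \textup{(vii)}, assume
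that $N$ is reduced and that $\pi:N\to Q$ is a quotient.
\begin{itemize}
\item[\textup{(i)}] For $p\in N$ and $f\in\O_{Q,\pi(p)}$, the germ $\pi^*f$ has an
admissible extension $F\in\O_{M,p}$.
\item[\textup{(ii)}] Exactly one Poisson structure on $Q$ satisfies
$\pi^*\{f,g\}_Q=\{F,G\}\vert_N$ for all germs $f,g$ and all admissible extensions
$F,G$ of $\pi^*f,\pi^*g$.
\item[\textup{(iii)}] Let $y=\pi(p)$ be a smooth point of $Q$, with $d\pi_p$ onto
and $\pi^{-1}(y)=\H\cdot p$. This Poisson structure is then non-degenerate at $y$.
It is therefore non-degenerate off a nowhere dense closed analytic subset of the
component of the smooth locus that contains $y$.
\item[\textup{(iv)}] Theorem \textup{\ref{thm:A}(i)} holds for complex manifolds,
and $\bar\omega$ induces the Poisson structure in \textup{(ii)}.
\item[\textup{(v)}] Theorem \textup{\ref{thm:A}(ii)} holds for complex manifolds.
\item[\textup{(vi)}] For any quotient $\rho:S\to R$, exactly one Poisson structure
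on $R$ satisfies \eqref{eq:R}.
\item[\textup{(vii)}] Any morphism $\bar\mu:Q\to R$ with
$\bar\mu\circ\pi=\rho\circ\mu\vert_N$ is Poisson.
\end{itemize}
\end{theorem}

Density in (iii) can fail on the other components of the smooth locus; see Remark
\ref{rem:dense}.

\begin{theorem}[Complex algebraic category]\label{thm:C}
For complex algebraic data, Parts \textup{(i)--(iii)}, \textup{(vi)}, and
\textup{(vii)} of Theorem \textup{\ref{thm:B}} hold with regular functions and the
Zariski topology. The formula in \textup{(ii)} remains valid for holomorphic
admissible extensions.
\end{theorem}

This contains \cite[Theorem C]{CM}, where the extension in (i) is only asserted
to be holomorphic.

\subsection{Organization}
Section \ref{sec:smooth} proves Theorem \ref{thm:A} and contains the whole
mechanism. Sections \ref{sec:analytic} and \ref{sec:algebraic} apply the same
lemmas to prove Theorems \ref{thm:B} and \ref{thm:C}. A short table of notation
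comes last.

\section{Main argument: smooth version}\label{sec:smooth}
We fix conventions in \S\ref{sub:prelim} and do the necessary linear algebra in
\S\ref{sub:tangent}. Parts (i) and (ii) of Theorem \ref{thm:A} follow in
\S\ref{sub:form}. The bracket of invariant functions is constructed in
\S\ref{sub:bracket}, and yields Part (iii) in \S\ref{sub:map}.

\subsection{Preliminaries}\label{sub:prelim}
Manifolds are second countable and of pure dimension. They are Hausdorff, with
the possible exception of spaces of arrows. Submanifolds are embedded. We use two
textbook facts, both valid for real and for complex manifolds.
\begin{itemize}
\item A map of constant rank is an immersion if it is injective, and a submersion
if it is surjective \cite[Theorem 4.14]{Lee}.
\item The orbit space of a free and proper action of a Lie groupoid on a manifold
is a manifold. This is the usual consequence of Godement's criterion
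\cite[Part II, Chapter III]{Ser}.
\end{itemize}

Our conventions are those of \cite{CM}. We view $X$ as the set of units of $\G$.
An arrow $g$ acts on $p\in M$ when $\ttt(g)=\mu(p)$, and then
$\mu(g\cdot p)=\sss(g)$. Hamiltonian vector fields are given by
$\omega(X_F,\cdot)=dF$ on $M$ and by $X_F=\sigma(dF)$ on $X$, and
$\{F,G\}=dG(X_F)$.

The symplectic form $\Omega$ of a \dfn{symplectic groupoid} makes the graph of
multiplication Lagrangian in $\G\times\G\times\G^-$. The Poisson structure on $X$
is defined as follows \cite{CDW}. The map $v\mapsto\Omega(v,\cdot)\vert_{T_xX}$ is
an isomorphism $\ker d\ttt_x\to T_x^*X$, and if $\xi\mapsto v_\xi$ denotes its
inverse, then $\sigma(\xi)=d\sss(v_\xi)$. In particular, $\dim\G=2\dim X$.

The action is \dfn{Hamiltonian} if its graph is coisotropic in
$\G\times M\times M^-$. The graph has dimension $\dim X+\dim M$, so it is then
Lagrangian. Differentiating the action gives an action $(w,u)\mapsto w\cdot u$ of
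the groupoid $T\G\tto TX$ on $TM$, with moment map $d\mu$. In these terms, the
Lagrangian condition reads
\begin{equation}\label{eq:main}
\omega(w\cdot u,\,w'\cdot u')=\Omega(w,w')+\omega(u,u').
\end{equation}

The submanifold $S$ is \dfn{pre-Poisson} \cite{CZ} if the spaces
\[
L_x\coloneqq\{\xi\in T_xS^\circ:\sigma(\xi)\in T_xS\},\qquad x\in S,
\]
all have the same dimension. A \dfn{stabilizer subgroupoid} is a Lie groupoid
$\H\tto S$ with an immersive homomorphism $j:\H\to\G$ over the inclusion of $S$,
such that
\[
j^*\Omega=0\qquad\text{and}\qquad dj(T_x\H_x)=\{v_\xi:\xi\in L_x\}
\quad\text{for all }x\in S.
\]
Here $\H_x\subseteq\H$ is the fibre of $\ttt$ over $x$. We let $\H$ and $T\H$ act
through $j$ and $dj$.

For $p\in M$, $x=\mu(p)$, and $\xi\in T_x^*X$, put
$\xi_M\coloneqq v_\xi\cdot 0_p\in T_pM$. For $p\in N$, put
\[
T_pN\coloneqq d\mu_p^{-1}(T_xS),\qquad
D_p\coloneqq T_pN\cap T_pN^\omega,\qquad
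\varphi_p:\H_x\to M,\quad h\mapsto h\cdot p.
\]
These definitions make sense whether or not $N$ is a manifold. The intersection
of $S$ with $\mu$ is \dfn{clean} if $N$ is a submanifold whose tangent spaces are
the spaces $T_pN$.

\subsection{The tangent action}\label{sub:tangent}
We evaluate \eqref{eq:main} first at a unit and then at an arrow of $\H$. No
assumption on $N$ is made in the two lemmas.

\begin{lem}\label{lem:moment}
For $p\in M$, $x=\mu(p)$, and $\xi\in T_x^*X$, we have
\begin{equation}\label{eq:moment}
\omega(\xi_M,\cdot)=\xi\circ d\mu_p\qquad\text{and}\qquad
d\mu(\xi_M)=\sigma(\xi).
\end{equation}
Hence $X_{\mu^*F}=(dF)_M$ and $d\mu(X_{\mu^*F})=X_F$, so that $\mu$ is Poisson. If
$p\in N$, then
\[
D_p=\{\xi_M:\xi\in L_x\}=\im(d\varphi_p)_x.
\]
\end{lem}

\begin{proof}
Let $u\in T_pM$ and apply \eqref{eq:main} to the pairs $(v_\xi,0_p)$ and
$(d\mu(u),u)$. Units act trivially, so
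$\omega(\xi_M,u)=\Omega(v_\xi,d\mu(u))=\xi(d\mu(u))$. The second identity is the
derivative of $\mu(g\cdot p)=\sss(g)$.

The annihilator of $T_pN=d\mu_p^{-1}(T_xS)$ is
$\{\xi\circ d\mu_p:\xi\in T_xS^\circ\}$. The first identity thus gives
$T_pN^\omega=\{\xi_M:\xi\in T_xS^\circ\}$. By the second, such a vector lies in
$T_pN$ exactly when $\xi\in L_x$. The last equality holds by the definition of a
stabilizer subgroupoid.
\end{proof}

Now let $p\in N$, $h\in\H_{\mu(p)}$, and $q=h\cdot p$. Define
\[
K\coloneqq\{(w,u)\in T_h\H\times T_pN:d\ttt(w)=d\mu(u)\},\qquad
\alpha(w,u)\coloneqq u,\qquad\beta(w,u)\coloneqq w\cdot u.
\]
The map $\beta$ takes values in $T_qN$, because $d\mu(w\cdot u)=d\sss(w)\in TS$.

\begin{lem}\label{lem:arrow}\leavevmode
\begin{itemize}
\item[\textup{(i)}] The maps $\alpha:K\to T_pN$ and $\beta:K\to T_qN$ are onto, and
$\alpha^*\omega=\beta^*\omega$.
\item[\textup{(ii)}] We have $\im(d\varphi_p)_h=D_q$ and $\dim D_q=\dim D_p$. In
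particular, $\varphi_p$ has constant rank.
\end{itemize}
\end{lem}

\begin{proof}
Since $\ttt:\H\to S$ is a submersion, $\alpha$ is onto and its kernel has dimension
$\dim\H-\dim S$. The same holds for $\beta$, because the isomorphism
$(w,u)\mapsto(w^{-1},w\cdot u)$ turns $\beta$ into the map $\alpha$ attached to
$(h^{-1},q)$. The equality $\alpha^*\omega=\beta^*\omega$ is \eqref{eq:main}
together with $j^*\Omega=0$.

The kernel of this $2$-form on $K$ is $\alpha^{-1}(D_p)=\beta^{-1}(D_q)$, so
$\dim D_p=\dim D_q$. Finally, $\varphi_p(h'h)=\varphi_q(h')$. The image of
$d\varphi_p$ at $h$ is therefore that of $d\varphi_q$ at the unit, which is $D_q$.
\end{proof}

If the intersection is clean, then $K$ is the tangent space of $\H\times_SN$ at
$(h,p)$. For an invariant map $f$ on an invariant open subset of $N$,
differentiating $f(p)=f(h\cdot p)$ then gives
\begin{equation}\label{eq:inv}
df_p\circ\alpha=df_q\circ\beta.
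\end{equation}

\subsection{The reduced symplectic form}\label{sub:form}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}(i)}]
The map $\varphi_p$ has constant rank and maps onto the submanifold
$\pi^{-1}(\pi(p))$, so it is a submersion onto it. Thus $\ker d\pi_p=D_p$, and
$\omega\vert_{T_pN}$ is the pullback of a non-degenerate form $\bar\omega_p$ on
$T_{\pi(p)}Q$. If $q=h\cdot p$, then $d\pi_p\circ\alpha=d\pi_q\circ\beta$ by
\eqref{eq:inv}. By Lemma \ref{lem:arrow}(i), this map is onto and pulls
$\bar\omega_p$ and $\bar\omega_q$ back to the same form. Hence
$\bar\omega_p=\bar\omega_q$, and we obtain a non-degenerate form $\bar\omega$ on $Q$
with $\pi^*\bar\omega=i^*\omega$. Any such form is the pullback of $i^*\omega$ along
local sections of $\pi$, so it is smooth, closed, and unique.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}(ii)}]
Let $p\in N$ and $x=\mu(p)$. If the action is free, then $\varphi_p$ is injective
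and of constant rank, hence an immersion. In other words, $\xi\mapsto\xi_M$ is
injective on $L_x$. Suppose that $\xi$ annihilates $T_xS+\im d\mu_p$. Then
\eqref{eq:moment} gives $\xi_M=0$ and $\sigma(\xi)=0$. So $\xi\in L_x$, and
therefore $\xi=0$. This proves transversality, which implies cleanness. If the
action on the manifold $N$ is also proper, then $N/\H$ is a manifold.
\end{proof}

\subsection{The bracket of invariant functions}\label{sub:bracket}
Let $(P,Y,\nu)$ stand either for $(M,N,\mu)$, with the intersection assumed clean,
or for $(X,S,\mathrm{id})$. Put $\xi_X\coloneqq\sigma(\xi)$. In both cases $\nu$ is
Poisson, $TY=d\nu^{-1}(TS)$, and $X_{\nu^*z}=(dz)_P$. By skew-symmetry, a function
$F$ is admissible exactly when $X_F(p)\in T_pY$ at all points $p\in Y$ of its
domain. An \emph{invariant function} on $Y$ always means one defined on an
$\H$-invariant open subset.

\begin{lem}\label{lem:bracket}
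The functions on $Y$ that locally have admissible extensions form a sheaf of
Poisson algebras under $\{F\vert_Y,G\vert_Y\}_Y\coloneqq\{F,G\}\vert_Y$. If $f,g$
are such functions on $S$, then $\mu^*f,\mu^*g$ are such functions on $N$, and
\begin{equation}\label{eq:pullback}
\{\mu^*f,\mu^*g\}_N=\mu^*\{f,g\}_S.
\end{equation}
\end{lem}

\begin{proof}
Let $\I$ be the sheaf of functions on $P$ that vanish on $Y$. Their differentials
cut out $TY$, so $F$ is admissible if and only if $\{F,\I\}\subseteq\I$. By the
Leibniz and Jacobi identities, the admissible functions form a Poisson
subalgebra, and those lying in $\I$ form a Poisson ideal of it. The quotient is
the sheaf in question. If $F$ is admissible on $X$, then
$d\mu(X_{\mu^*F})=X_F\in TS$ along $N$, so $\mu^*F$ is admissible. Now
\eqref{eq:pullback} holds because $\mu$ is Poisson.
\end{proof}

\begin{lem}\label{lem:extend}
An invariant function $f$ on $Y$ has an admissible extension near each point $p$
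of its domain.
\end{lem}

\begin{proof}
Let $\tilde F$ be any extension of $f$ near $p$. Choose equations $z_1,\dots,z_m$
for $S$ near $\nu(p)$, with independent differentials, and put
\[
\phi_a\coloneqq\nu^*z_a,\qquad
C_{ab}\coloneqq\{\phi_a,\phi_b\}=\nu^*\{z_a,z_b\},\qquad
e_a\coloneqq\{\phi_a,\tilde F\}.
\]
Consider a point of $Y$ near $p$, lying over $x\in S$. A covector
$\xi=\sum c_a\,dz_a$ belongs to $L_x$ exactly when $c^{\mathsf T}C=0$. So $C$ has
constant rank along $Y$. For such $c$ we also have
$c^{\mathsf T}e=d\tilde F(\xi_P)=0$, since $\xi_P$ is the velocity of a curve in an
$\H$-orbit. Therefore $e\in\im C$ along $Y$.

Let $A$ and $B$ be the row and column sets of a largest square submatrix $C_{AB}$
that is invertible at $p$. Define a vector $\lambda$ of functions near $p$, and then
a function $F$, by
\begin{equation}\label{eq:dirac}
\lambda_B\coloneqq(C_{AB})^{-1}e_A,\qquad
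\lambda_b\coloneqq0\ \text{ for }b\notin B,\qquad
F\coloneqq\tilde F-\sum_b\lambda_b\phi_b.
\end{equation}
At points of $Y$ near $p$, the columns indexed by $B$ span $\im C$. So $e$ is a
combination of them, and the rows in $A$ show that the coefficients are
$\lambda_B$. Along $Y$ we thus have $F=f$ and
$\{\phi_a,F\}=e_a-(C\lambda)_a=0$. Since the $d\phi_a$ cut out $TY$, the function
$F$ is admissible.
\end{proof}

\begin{prop}\label{prop:invariant}
If $f$ and $g$ are invariant functions on $Y$, then so is $\{f,g\}_Y$.
\end{prop}

\begin{proof}
First let $Y=N$ and $q=h\cdot p$. Take admissible extensions $F$ of $f$ near $p$
and $G$ of $g$ near $q$. Choose $k,l\in K$ with $\alpha k=X_F(p)$ and
$\beta l=X_G(q)$. Lemma \ref{lem:arrow}(i) and \eqref{eq:inv} give
\begin{align*}
\{f,g\}_N(p)&=dg(\alpha k)=dg(\beta k)=\omega(\beta l,\beta k)\\
&=\omega(\alpha l,\alpha k)=-df(\alpha l)=-df(\beta l)=\{f,g\}_N(q).
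\end{align*}

Now let $Y=S$. By the definition of a symplectic groupoid, left multiplication is
a Hamiltonian action of $\G$ on itself. Its moment map is the submersion $\sss$,
which meets $S$ cleanly. The first case made no use of the Hausdorff property, so
it applies to $M=\G$. Together with \eqref{eq:pullback}, it shows that
$\sss^*\{f,g\}_S$ is an invariant function on $\sss^{-1}(S)$. For $h\in\H$,
comparing its values at the unit $1_{\ttt(h)}$ and at $h\cdot1_{\ttt(h)}=j(h)$ gives
$\{f,g\}_S(\ttt(h))=\{f,g\}_S(\sss(h))$.
\end{proof}

\subsection{The Poisson map between the quotients}\label{sub:map}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}(iii)}]
For $U\subseteq R$ open, $\rho^*$ identifies the functions on $U$ with the
invariant functions on $\rho^{-1}(U)$. By \S\ref{sub:bracket}, the latter form a
Poisson algebra under $\{\cdot,\cdot\}_S$, compatibly with restriction. This gives a
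Poisson structure satisfying \eqref{eq:R}. It is unique because admissible
extensions exist.

In the situation of (i), let $f$ be a local function on $Q$ and $F$ an admissible
extension of $\pi^*f$. For $u\in TN$ we have
$\bar\omega(d\pi(X_F),d\pi(u))=\omega(X_F,u)=df(d\pi(u))$. Thus $d\pi(X_F)=X_f$, and
so
\begin{equation}\label{eq:Q}
\pi^*\{f,g\}_Q=\{\pi^*f,\pi^*g\}_N.
\end{equation}
The invariant map $\rho\circ\mu\vert_N$ descends along the submersion $\pi$ to a
smooth map $\bar\mu$. By \eqref{eq:R} and \eqref{eq:pullback}, the map
$\pi^*\bar\mu^*=\mu^*\rho^*$ preserves brackets. Since $\pi^*$ is injective and
preserves brackets, $\bar\mu^*$ preserves them too.
\end{proof}

\section{Main argument: complex analytic version}\label{sec:analytic}
In \S\ref{sub:singular} we check that \S\ref{sub:bracket} tolerates singularities
of $N$. This gives every part of Theorem \ref{thm:B} except (iii), which is proved
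in \S\ref{sub:nondeg}.

\subsection{Singular level sets}\label{sub:singular}
Lemmas \ref{lem:moment} and \ref{lem:arrow} assume nothing about $N$, and their
proofs are the same over $\C$. Now suppose that $N$ is reduced. Its holomorphic
functions extend locally to $M$ and are determined by their values. Apart from
this, \S\ref{sub:bracket} used cleanness only through the following two facts.
\begin{itemize}
\item[(a)] \emph{The differentials of the functions vanishing on $N$ cut out
$d\mu^{-1}(TS)$.} This still holds: since $N$ is reduced, its vanishing ideal is
locally generated by the functions $\phi_a=\mu^*z_a$.
\item[(b)] \emph{Invariant functions satisfy \eqref{eq:inv}.} Since $\ttt$ is a
submersion, $\H\times_SN$ is locally the product of an open subset of $N$ with a
polydisc. It is therefore reduced, and its Zariski tangent space at $(h,p)$ is $K$.
The identity $f(p)=f(h\cdot p)$ thus holds in its structure sheaf and may be
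differentiated along $K$.
\end{itemize}
So Lemmas \ref{lem:bracket} and \ref{lem:extend} and Proposition
\ref{prop:invariant} hold for holomorphic functions on $N$ and on $S$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}, except Part \textup{(iii)}]
Part (i) is Lemma \ref{lem:extend}. The three results just listed make
$\O_Q\cong(\pi_*\O_N)^\H$ and $\O_R\cong(\rho_*\O_S)^\H$ into sheaves of Poisson
algebras satisfying \eqref{eq:Q} and \eqref{eq:R}. These brackets are unique
because admissible extensions exist. This proves (ii) and (vi). The last two
sentences of \S\ref{sub:map} prove (vii). The proofs in \S\ref{sub:form} and the
derivation of \eqref{eq:Q} from $\bar\omega$ apply unchanged to complex manifolds,
giving (iv) and (v).
\end{proof}

\subsection{Non-degeneracy}\label{sub:nondeg}
We assume $\pi^{-1}(y)=\H\cdot p$ only as an equality of sets. This does not
directly give $\ker d\pi_p=D_p$, so we argue with an integral curve.

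\begin{proof}[Proof of Theorem \textup{\ref{thm:B}(iii)}]
Let $f\in\O_{Q,y}$ satisfy $X_f(y)=0$. We must show that $df_y=0$. Let
$g_1,\dots,g_n$ generate the maximal ideal of $\O_{Q,y}$, and let $F,G_1,\dots,G_n$
be admissible extensions of $\pi^*f,\pi^*g_1,\dots,\pi^*g_n$ near $p$. The
functions $\phi_a$ and $G_b$ together cut out $\pi^{-1}(y)$ near $p$. The ideal
they generate is stable under $\{F,\cdot\}$, because $\{F,\phi_a\}\vert_N=0$,
$\{F,G_b\}\vert_N=\pi^*\{f,g_b\}_Q$, and $\{f,g_b\}_Q(y)=0$. Let $\gamma$ be the
integral curve of $X_F$ with $\gamma(0)=p$, defined on a small disc. Along $\gamma$,
the functions $\phi_a,G_b$ solve a homogeneous linear differential system with zero
initial values. Hence $\gamma$ lies in $\pi^{-1}(y)=\H\cdot p$.

By Lemma \ref{lem:arrow}(ii) and the constant rank theorem, $\H\cdot p$ is a
countable union of submanifolds $Z\subseteq M$ with $T_qZ=D_q$ for all $q\in Z$.
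Each set $\gamma^{-1}(Z)$ has at most countably many isolated points, and at its
other points $\gamma'(t)$ is tangent to $Z$. So $\gamma'(t)\in D_{\gamma(t)}$ for a
dense set of $t$. The spaces $D_{\gamma(t)}$ vary continuously, since they have
constant dimension and are the images of the $L_{\mu(\gamma(t))}$ under
$\xi\mapsto\xi_M$. Therefore $X_F(p)=\gamma'(0)\in D_p$, and
\[
df_y\circ d\pi_p=\omega(X_F(p),\cdot)\big\vert_{T_pN}=0.
\]
As $d\pi_p$ is onto, $df_y=0$. Finally, the Poisson bivector on the smooth locus
degenerates exactly where its determinant vanishes. This closed analytic set
misses $y$, so it is nowhere dense in the component containing $y$.
\end{proof}

\begin{rem}\label{rem:dense}
The conclusion of \cite[Theorem 3.10(iii)]{CM} is non-degeneracy near $y$. The
density mentioned in the introduction of \cite{CM} has to be read componentwise,
as we have done. For example, let $X$ be a point, $\G=\H=\mathbb Z$, and
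$M=(\C^\times\times\C)\sqcup\C^2$. Let the generator act trivially on $\C^2$ and by
$(z,w)\mapsto(2z,w)$ on $(\C^\times\times\C,\,z^{-1}dz\wedge dw)$. Laurent
expansion in $z$ shows that $w\sqcup\mathrm{id}:M\to\C\sqcup\C^2$ is a quotient. The
hypotheses of (iii) hold at every point of $\C^2$, but the bracket on $\C$ is zero.
\end{rem}

\section{Main argument: algebraic version}\label{sec:algebraic}
We prove Theorem \ref{thm:C} and then compute one extension explicitly. Here $\G$,
$\H$, $X$, $S$, and $M$ are smooth complex varieties, $S$ is locally closed in $X$,
all maps and forms are algebraic, and source and target maps are smooth morphisms.

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
A reduced scheme of finite type over $\C$ has reduced analytification
\cite{GAGA}, so \S\ref{sub:singular} applies to $N$. Let $f$ be a regular invariant
function on $Y$. In the proof of Lemma \ref{lem:extend}, we may choose $\tilde F$ and
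the $z_a$ to be regular. Formula \eqref{eq:dirac} involves only brackets, ring
operations, and division by $\det C_{AB}$. It therefore gives a regular admissible
extension on a Zariski neighbourhood of $p$. This proves (i).

It follows that the bracket $\{f,g\}_Y$ of two regular invariant functions is
regular. By \S\ref{sub:singular}, it is invariant and can be computed from any
holomorphic admissible extensions. Parts (ii), (vi), and (vii) now follow as in
\S\ref{sub:singular}. The proof in \S\ref{sub:nondeg} applies with $f$, $g_b$, $F$,
and $G_b$ regular, and the determinant of an algebraic bivector has Zariski-closed
zero set. This proves (iii).
\end{proof}

\begin{rem}
Remark 5.5 in the July 2021 version of \cite{CM} states that regular admissible
extensions need not exist. The example given there is $f=x$ on
\[
S=\{x^2=u\neq0,\ y=0\}\subseteq(\C^4,\ dx\wedge dy+du\wedge dv).
\]
However, \eqref{eq:dirac} produces the regular function
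\[
F=x-\frac{x^2-u}{2x}=\frac{x^2+u}{2x}.
\]
It restricts to $f$ and Poisson-commutes with $x^2-u$, and
$\{y,F\}=\partial F/\partial x=(x^2-u)/(2x^2)$ vanishes on $S$. So $F$ is
admissible. The theorems of \cite{CM} do not depend on that remark.
\end{rem}

\section*{Notation}
\noindent
\begin{tabular}{lp{0.78\textwidth}}
$V^\circ$, $V^\omega$ & annihilator and symplectic orthogonal of a subspace $V$\\
$L_x$ & covectors $\xi\in T_xS^\circ$ with $\sigma(\xi)\in T_xS$\\
$\xi_M$, $\xi_X$ & infinitesimal action of $\xi\in T^*X$ on $M$ and on $X$\\
$D_p$ & kernel of $\omega$ on $T_pN$\\
$\varphi_p$ & orbit map $h\mapsto h\cdot p$\\
$\alpha$, $\beta$ & the maps $(w,u)\mapsto u$ and $(w,u)\mapsto w\cdot u$ on $K$\\
$\{\cdot,\cdot\}_Y$ & bracket on $Y=N$ or $Y=S$, computed from admissible extensions
\end{tabular}

\end{document}
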